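# An Open Problem on Maximally Strong Entropic Uncertainty Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any $k$ orthonormal bases of $\mathbb C^d$, some unit vector has entropy sum at most $(k-1)\ln d$. The bases are called maximally strong if no vector has a smaller sum. Two mutually unbiased bases are maximally strong. For more than two bases, the only known examples were triples in dimension $2$ and, numerically, in dimension $5$. We prove that maximally strong triples exist in a set of dimensions of positive lower density, and that four or more bases are never maximally strong. For every $k\ge4$ we also obtain mutually unbiased bases that miss the bound by a constant independent of the dimension. The bases are assembled block by block, and sparse superpositions of their vectors are controlled by a parabola over a finite field.

**Index Terms.** Entropic Uncertainty Relations, Mutually Unbiased Bases, Unions of Bases, Sparse Vectors, Gauss Sums.

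## I. Introduction

An *entropic uncertainty relation* limits how far one vector can be concentrated in several orthonormal bases at once [1], [2]. For orthonormal bases $B_1,\dots,B_k$ of $\mathbb C^d$ and a unit vector $\psi$, write
$$
p_e=|\langle e,\psi\rangle|^2,\qquad H(B_i,\psi)=-\sum_{e\in B_i}p_e\ln p_e,\qquad F(\psi)=\sum_{i=1}^kH(B_i,\psi).
$$
Inner products are linear in the second argument. The bases are *mutually unbiased* (MUBs) if $|\langle e,e'\rangle|^2=1/d$ for vectors from different bases. Let $\mathcal H(d,k)$ be the maximum of $\min_\psi F(\psi)$ over all choices of $k$ bases. Taking $\psi\in B_1$ gives
$$
\mathcal H(d,k)\le (k-1)\ln d. \tag{1.1}
$$
Following Wehner and Winter [1], we call the bases *maximally strong* if $\min_\psi F(\psi)=(k-1)\ln d$. This paper is about when such bases exist.

### A. Background

Maassen and Uffink [3] proved that any two MUBs are maximally strong. The problem of finding the best relation for $k>2$ was raised by Leung, Wehner and Winter [4], [1]. After work in [5] and [6], Adamczak, Latała, Puchała and Życzkowski [7] used Haar random bases to prove
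$$
\mathcal H(d,k)\ge (k-1)\ln d-Ck \tag{1.2}
$$
for large $d$, with an absolute constant $C$.

Haar random bases cannot attain (1.1), because maximally strong bases must be mutually unbiased [1]. The familiar MUBs are often much worse than random. Ballester and Wehner [8] showed that the Latin square MUBs have $\min F=\frac k2\ln d$. Ambainis [9] found a similar obstruction for triples of the standard MUBs in prime dimensions.

### B. Motivations

For $k\ge3$, equality in (1.1) has been proved only for the Pauli bases of $\mathbb C^2$ [10]. Riccardi, Macchiavello and Maccone [11] found a maximally strong triple in $\mathbb C^5$ numerically, and noted that no other example was known. The numerics in [12] show that only half of the standard triples in $\mathbb C^5$ have this property. No triple in $\mathbb C^4$ has it [13]. To our knowledge, it has remained open whether (1.1) is attained for any $k\ge 3$ in any dimension $d>5$.

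### C. Observations

We begin with two observations.

1. Let $\alpha,\alpha'$ be two vectors of one basis in a set of $k$ MUBs. By (6.1) below, the average of $F\big((\alpha+e^{\mathrm i\theta}\alpha')/\sqrt2\big)$ over $\theta$ is
$$(k-1)\ln d+\ln2-(k-1)(1-\ln 2).$$
   - For $k=4$ this is below $3\ln d$.
   - For $k=3$ it exceeds $2\ln d$, but only by $3\ln 2-2\approx0.079$.

   A maximally strong triple therefore needs precise control of the relative phases in every sparse superposition.

2. Shen, Yu, Shen and Li [14] used such control to attain another bound exactly, namely the Gribonval–Nielsen bound on the spark of a union of bases. They build MUBs block by block as in [15], where the Hadamard matrix in the blocks can be changed without affecting unbiasedness. They then list all coincidences among their chosen vectors, using the fact that $j\mapsto ij+j^2$ takes each value at most twice.

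In [14] these two devices force cancellation. We use the first to prevent it. Each block receives its own randomly chosen Hadamard matrix. A parabola also appears in our proof, where it excludes unwanted relations among three or four vectors.

### D. Contributions

Let $p_*(\psi)$ be the largest value of $p_e$ over all the bases.

**Theorem I.1.** *For every $d$ in a set of integers of positive lower density, there are three MUBs of $\mathbb C^d$ such that every unit vector $\psi$ satisfies*
$$
F(\psi)\ge 2\ln d+\frac{1-p_*(\psi)}{200}.
$$
*Hence $\mathcal H(d,3)=2\ln d$, and up to phases the minimizers of $F$ are exactly the $3d$ basis vectors.*

**Theorem I.2.** *For all $d\ge2$ and $k\ge4$,*
$$
\mathcal H(d,k)\le (k-1)\ln d-\tfrac12(k-1-k\ln2)<(k-1)\ln d-0.11 .
$$

**Theorem I.3.** *For every $k\ge4$ there is a constant $C_k$ such that, for infinitely many $d$, some $k$ MUBs of $\mathbb C^d$ satisfy $\min F\ge(k-1)\ln d-C_k$.*

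Thus the loss in (1.2) can be removed entirely for $k=3$, while a loss linear in $k$ is unavoidable for $k\ge4$. The existence problem has the following answer:

> *For $k\ge 2$, maximally strong sets of $k$ bases exist in arbitrarily large dimensions if and only if $k\le3$.*

The construction is probabilistic and needs very large $d$. We do not determine all dimensions in which a maximally strong triple exists.

### E. Flowchart

We start from arbitrary MUBs and enlarge the dimension by one prime factor at a time. For three bases the steps are
$$
\boxed{\text{MUBs of }\mathbb C^{n_0}}\ \xrightarrow{\ \text{short extensions}\ }\ \boxed{\text{separated MUBs of }\mathbb C^{m}}\ \xrightarrow{\ \text{one long extension}\ }\ \boxed{\text{MUBs of }\mathbb C^{mQ}} .
$$
Separation reduces the problem to sparse superpositions. The long extension determines their moments, which gives the bound up to an additive $o(1)$. A local inequality at the basis vectors removes this error.

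### F. Outline

Section II defines the extensions. Sections III and IV prove the separation and moment estimates. Section V assembles the bases, and Section VI treats the entropy of sparse sums. Section VII proves the main results. Sections VIII and IX contain examples and conclusions.

## II. Block Extensions

We recall the quadratic bases over a prime field and use them as blocks. Throughout, $k$ is fixed, and constants $C$ may depend on $k$.

### A. Quadratic bases

Let $q$ be an odd prime and $\chi(n)=\exp(2\pi\mathrm in/q)$. For $b,y\in\mathbb F_q$ put
$$
\gamma_{b,y}=q^{-1/2}\big(\chi(bn^2+yn)\big)_{n\in\mathbb F_q}.
$$
For each *slope* $b$ these vectors form an orthonormal basis [16]. For $b\ne c$, completing the square in a Gauss sum gives
$$
\langle\gamma_{b,y},\gamma_{c,y'}\rangle=q^{-1/2}\,\omega_{b,c}\,\chi\!\left(\frac{(y-y')^2}{4(b-c)}\right),\qquad|\omega_{b,c}|=1. \tag{2.1}
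$$

**Lemma II.1.**
1. *If $y_1+y_2=y_3+y_4$ and $y_1^2+y_2^2=y_3^2+y_4^2$, then $\{y_1,y_2\}=\{y_3,y_4\}$.*
2. *Any three distinct vectors of the form $(1,y,y^2)$ are linearly independent over $\mathbb F_q$.*
3. *For $w\in\mathbb C^q$, we have $\sum_{b,y}|\langle\gamma_{b,y},w\rangle|^4\le2\|w\|^4$.*

*Proof.* In 1), both pairs have the same sum and product, so they are the roots of the same quadratic. Part 2) is the Vandermonde determinant. Expanding the sum in 3) and using 1) gives $2\|w\|^4-\sum_n|w_n|^4$. ∎

### B. Two families of extensions

Let $A_i=\{a_{i,x}:1\le x\le m\}$, $1\le i\le k$, be MUBs of $\mathbb C^m$. Choose slopes $b_i(x)\in\mathbb F_q$ so that no slope is used for two different indices $i$, and set
$$
B_i=\{a_{i,x}\otimes\gamma_{b_i(x),y}: 1\le x\le m,\ y\in\mathbb F_q\}. \tag{2.2}
$$
By (2.1), these are MUBs in dimension $d=mq$. The $q$ vectors with the same $i$ and $x$ form a *block*. Products whose second factor depends on the first go back to Diţă [17]; see [18] for MUBs of this type. We use two random choices of slopes.

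- In a *short extension*, we fix a partition $\mathbb F_q=G_1\cup\dots\cup G_k$ with $|G_i|\ge q/(2k)$. The slopes $b_i(x)$ are independent and uniform in $G_i$.
- In a *long extension*, $q\ge2km$, and $(i,x)\mapsto b_i(x)$ is a uniformly random injection.

When $i$ is fixed, we write a vector of $\mathbb C^d$ as $v=\sum_xa_{i,x}\otimes v_x$ with $v_x\in\mathbb C^q$.

### C. Probabilistic tools

We use three standard facts; see [19] and [20, Ch. 8]. The $\epsilon_x$ are independent uniform signs.

- *Hoeffding's inequality.* Take $n$ complex variables of modulus at most $1$, either independent or sampled without replacement from a finite list. Their mean deviates from its expectation by more than $u$ with probability at most $4\exp(-nu^2/4)$.
- *Symmetrization.* For independent bounded processes $\xi_x(v)$,
$$\mathbb E\sup_v\Big|\sum_x\big(\xi_x(v)-\mathbb E\xi_x(v)\big)\Big|\le2\,\mathbb E\sup_v\Big|\sum_x\epsilon_x\xi_x(v)\Big|.$$
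- *Dudley's inequality.* If a bounded set $K\subset\mathbb R^m$ contains $0$ and has Euclidean covering numbers $\mathcal N(u)$, then
$$\mathbb E\sup_{\xi\in K}\Big|\sum_x\epsilon_x\xi_x\Big|\le C\int_0^\infty\sqrt{\ln\mathcal N(u)}\,du.$$

## III. Separation

This section shows that small subsets of different bases span almost orthogonal subspaces. For $S\subset B_i$, let $P_S$ be the orthogonal projection onto its span, and let $\sigma_S=|S|/d$ be its density. Call $S$ *$r$-light* if it has at most $r$ vectors in each block. The first lemma adapts the chaining argument of Rudelson and Vershynin [21].

**Lemma III.1.** *For either kind of extension, the following holds with probability tending to $1$ as $d\to\infty$. For all $i\ne j$, all $r>0$, all $r$-light $S\subset B_i$ and all $T\subset B_j$,*
$$
\|P_SP_T\|^2\le(\ln d)^7\big(\sqrt{r/q}+r\sigma_T\big). \tag{3.1}
$$

*Proof.* Fix $i\ne j$ and positive integers $r,n$. Condition on the slopes of all bases other than $B_i$. Let $V$ be the set of combinations of at most $n$ vectors of $B_j$ with norm at most $1$. Let $N_x(v)$ be the Euclidean norm of the $\min(r,q)$ largest coefficients of $v$ in block $x$ of $B_i$. This is a seminorm. Put
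$$
Z=\max_{v\in V}\sum_xN_x(v)^2.
$$
Then $\|P_SP_T\|^2\le Z$ when $S$ is $r$-light and $|T|\le n$. We claim that
$$
\mathbb EZ\le C\big(\sqrt{r/q}+(rn/d)\ln^4d\big). \tag{3.2}
$$

*1) Independent slopes.* Suppose the $b_i(x)$ are independent and uniform in a set $G$ that avoids the other slopes, with $|G|\ge q/(2k)$. Cauchy–Schwarz and Lemma II.1(3) give
$$\mathbb EN_x(v)^2\le\sqrt{2r/|G|}\,\|v_x\|^2.$$
By symmetrization,
$$
\mathbb EZ\le C\sqrt{r/q}+2\,\mathbb E\sup_{v\in V}\Big|\sum_x\epsilon_xN_x(v)^2\Big|.
$$
Now fix the slopes and write $\|v\|_\infty=\max_{e\in B_i}|\langle e,v\rangle|$. For $v,v'\in V$,
$$
\Big(\sum_x\big(N_x(v)^2-N_x(v')^2\big)^2\Big)^{1/2}\le2\sqrt{Zr}\,\|v-v'\|_\infty .
$$
By unbiasedness, $\|v\|_\infty\le\Delta:=\sqrt{n/d}$ on $V$. For $u\le\Delta$, the covering numbers of $V$ in this norm satisfy
$$
\ln\mathcal N(u)\le C\min\big\{d\ln(3\Delta/u),\ (\Delta/u)^2\ln^2d\big\}.
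$$
The first bound is the volume bound. The second is Maurey's sampling argument, as follows. Each $v\in V$ is a convex combination of $0$ and the $4d$ vectors $\pm\sqrt{2n}\,\alpha$, $\pm\mathrm i\sqrt{2n}\,\alpha$ with $\alpha\in B_j$. These have $\|\cdot\|_\infty$-norm $\sqrt2\Delta$. By Hoeffding's inequality, some average of $N=\lceil9(\Delta/u)^2\ln(4d)\rceil$ of these points is within $u$ of $v$. There are at most $(4d+1)^N$ such averages.

Using the first bound below $\Delta/d$ and the second above it, we get $\int_0^\Delta\sqrt{\ln\mathcal N(u)}\,du\le C\Delta\ln^2d$. Dudley's inequality yields
$$
\mathbb EZ\le C\sqrt{r/q}+C\sqrt{rn/d}\,(\ln d)^2\sqrt{\mathbb EZ},
$$
which implies (3.2).

*2) Distinct slopes.* In a long extension, $b_i$ is a uniform injection into the set $G$ of slopes not used by the other bases. Here $|G|\ge q/2\ge2m$.

Take independent uniform $b'(1),\dots,b'(m)\in G$. Successively accept $b'(x)$ as $b_i(x)$ if it is still unused, and otherwise draw $b_i(x)$ uniformly from the unused elements. This produces a uniform injection. The acceptance events are independent of $b_i$ and have probability $1-(x-1)/|G|\ge1/2$. Evaluating at a maximizer for $b_i$ shows that $\mathbb E[Z(b')\mid b_i]\ge Z(b_i)/2$. So (3.2) follows from the first case.

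Finally, apply Markov's inequality to (3.2) for the $O(\ln^2d)$ choices of $i,j$ and powers of two $r\le2q$, $n\le2d$. Rounding up gives (3.1) for $1\le r\le q$, with failure probability $O(1/\ln d)$. For $r<1$ the set $S$ is empty, and for $r>q$ the bound follows from the case $r=q$. ∎

**Definition III.2.** MUBs are *$(\Lambda,R,\eta)$-separated* if $\|P_SP_T\|\le\eta$ whenever $S,T$ are subsets of different bases with
$$\sigma_S\le1/\Lambda,\qquad\sigma_T\le1/\Lambda,\qquad\sigma_S\sigma_T\le1/R.$$

**Lemma III.3.** *Suppose the extension (2.2) satisfies (3.1). Let $Y\ge1$ and $\eta'=\eta+3(\ln d)^4Y^{-1/4}$.*
1. *If the $A_i$ are $(\Lambda,R,\eta)$-separated and $q\le\Lambda$, then the $B_i$ are $(\Lambda Y,RY^2,\eta')$-separated.*
2. *If the $A_i$ are $(\Lambda,\Lambda^2,\eta)$-separated, then the $B_i$ are $(\Lambda Y,q\Lambda Y,\eta')$-separated.*

*Proof.* Let $S\subset B_i$ and $T\subset B_j$ be nonempty sets that meet the new density conditions. In case 1) put $r_S=r_T=q/Y$. In case 2) put $r_S=q\Lambda\sigma_S$ and $r_T=q\Lambda\sigma_T$.

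Let $S'\subset A_i$ index the blocks that contain more than $r_S$ vectors of $S$. Let $S_1$ be the part of $S$ in those blocks, and let $S_0=S\setminus S_1$. Define $T',T_1,T_0$ in the same way. Since $P_{S_1}\le P_{S'}\otimes I$ and $P_{T_1}\le P_{T'}\otimes I$,
$$
\|P_SP_T\|\le\|P_{S_0}P_T\|+\|P_{T_0}P_S\|+\|P_{S'}P_{T'}\|.
$$
The density of $S'$ in $A_i$ is at most $q\sigma_S/r_S$, and likewise for $T'$. So in both cases the last term is at most $\eta$.

In both cases we also have $r_S/q\le1/Y$ and $r_S\sigma_T\le1/Y$, and the same with $S$ and $T$ exchanged. By (3.1), each of the first two terms is at most $\sqrt2(\ln d)^{7/2}Y^{-1/4}$. ∎

## IV. Moments

This section describes how vectors of the other bases look from $B_i$. For a vector $\alpha$ of another basis, define a function of modulus one on $B_i$ by
$$
z_\alpha(e)=\sqrt d\,\langle e,\alpha\rangle .
$$
Write $\operatorname{Av}$ for the uniform average over $e\in B_i$. In an extension by $q$, a *test monomial* is either

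- a product $\prod z_\alpha^{n_\alpha}$ over two or three distinct vectors, with integers $0<|n_\alpha|<q$ that sum to zero, or
- a product $z_{\alpha_1}z_{\alpha_2}\bar z_{\alpha_3}\bar z_{\alpha_4}$ over four distinct vectors.

Every product $z_{\alpha_1}z_{\alpha_2}\bar z_{\alpha_3}\bar z_{\alpha_4}$ with $\{\alpha_1,\alpha_2\}\ne\{\alpha_3,\alpha_4\}$ reduces to a test monomial.

**Lemma IV.1.** *Consider a long extension with $q\le m^{3/2}$. With probability tending to $1$ as $m\to\infty$, every test monomial for every $B_i$ has average of modulus at most $m^{-1/3}$.*

*Proof.* For $\kappa\ne0$, the function $b\mapsto\chi(\kappa/(b-c))$, set to $0$ at $b=c$, has mean $-1/q$ on $\mathbb F_q$. Apply Hoeffding's inequality and a union bound over $(i,\kappa,c)$. With probability tending to $1$,
$$
\Big|\frac1m\sum_x\chi\Big(\frac{\kappa}{b_i(x)-c}\Big)\Big|\le m^{-1/3} \tag{4.1}
$$
for all $i$, all $\kappa\ne0$ and all $c$ that are not slopes of $B_i$. Assume this event.

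Let $\gamma_{c_\alpha,y_\alpha}$ be the second factor of $\alpha$. The slopes are distinct, so $c_\alpha$ determines the block of $\alpha$. By (2.1), the value of $z_\alpha$ at the vector of $B_i$ with index $(x,y)$ is
$$
\zeta(x,c_\alpha)\,\chi\!\left(\frac{(y-y_\alpha)^2}{4(b_i(x)-c_\alpha)}\right),\qquad|\zeta|=1 .
$$
For a test monomial with exponents $n_\alpha$, put
$$(\kappa_{c,0},\kappa_{c,1},\kappa_{c,2})=\sum_{c_\alpha=c}n_\alpha(1,y_\alpha,y_\alpha^2)\in\mathbb F_q^3.$$
The monomial equals
$$
\prod_\alpha\zeta(x,c_\alpha)^{n_\alpha}\cdot\chi\!\left(\sum_c\frac{\kappa_{c,0}y^2-2\kappa_{c,1}y+\kappa_{c,2}}{4(b_i(x)-c)}\right).
$$
There are two cases.

1. Some $\kappa_{c,0}$ or $\kappa_{c,1}$ is nonzero. Then the coefficient of $y^2$ or of $y$ is a nonzero rational function of $b_i(x)$, with numerator of degree at most $3$. For all but three values of $x$, the phase is a nonconstant polynomial in $y$ of degree at most $2$. The average therefore has modulus at most $q^{-1/2}+3/m\le m^{-1/3}$.

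2. All $\kappa_{c,0}$ and $\kappa_{c,1}$ vanish. One or two distinct vectors $(1,y_\alpha)$ are independent, so each slope that occurs carries at least three of the vectors $\alpha$. Hence only one slope $c$ occurs, and the factors $\zeta$ cancel. We have $\kappa_{c,2}\ne0$, by Lemma II.1(2) for three vectors and by Lemma II.1(1) for four. Now (4.1) applies. ∎

Call MUBs *$(n,\Gamma)$-flat* if, for each $i$, every sum of at most $n$ terms satisfies
$$\operatorname{Av}\Big|\sum_\alpha c_\alpha z_\alpha\Big|^4\le\Gamma\|c\|_2^4.$$
From here on the $c_\alpha$ denote complex coefficients. The next lemma is needed only for Theorem I.3.

**Lemma IV.2.** *Suppose the $A_i$ are $(n,\Gamma)$-flat, with $\Gamma\ge1$, $n^2\le m^{1/3}$ and $q\le m$. Then a short extension is $(n,5k\Gamma)$-flat with probability tending to $1$ as $m\to\infty$.*

*Proof.* Fix $i$ and condition on the slopes of the other bases. Each of the at most $(kd)^4$ averages $\operatorname{Av}z_{\alpha_1}z_{\alpha_2}\bar z_{\alpha_3}\bar z_{\alpha_4}$ is a mean of $m$ independent variables of modulus at most $1$. With probability tending to $1$, all of them are within $m^{-1/3}$ of their expectations. Then every $f=\sum c_\alpha z_\alpha$ with at most $n$ terms and $\|c\|_2=1$ satisfies $\operatorname{Av}|f|^4\le\mathbb E\operatorname{Av}|f|^4+1$.

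Write $v=\sum c_\alpha\alpha=\sum_{j\ne i}\sum_{x'}a_{j,x'}\otimes w_{j,x'}$. At most $n$ of the $w_{j,x'}$ are nonzero, and $\sum\|w_{j,x'}\|^2=1$. Lemma II.1(3) gives
$$
\mathbb E\operatorname{Av}|f|^4\le\frac{4k}m\sum_x\big(m\|v_x\|^2\big)^2 .
$$
We have $m\|v_x\|^2=\sum_{\nu\in\mathbb F_q}|f_\nu(a_{i,x})|^2$, where $f_\nu=\sum w_{j,x'}(\nu)\,z_{a_{j,x'}}$ is a sum for the old bases. By flatness and the triangle inequality, this function of $x$ has root mean square at most $\sqrt\Gamma$. Hence $\operatorname{Av}|f|^4\le4k\Gamma+1\le5k\Gamma$. ∎

## V. Construction of the MUBs

We now combine the extensions. Let $k\ge3$ and $L=200k$. Put $L'=0$ if $k=3$, and $L'=2kL$ otherwise.

**Definition V.1.** An integer $d$ is *$X$-admissible* if
$$
d=m\,Q\,q_{L+1}\cdots q_{L+L'},\qquad m=n_0\,q_1\cdots q_L,
$$
where $n_0\in[X,X^2]$ is a dimension that has $k$ MUBs, the $q_l$ are primes in $[X,X^2]$, and $Q$ is a prime with $2km\le Q\le m^{3/2}$.

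From now on, $o(1)$ refers to $X\to\infty$ and is uniform in all other choices. Set
$$
\Lambda=X^4,\qquad R=QX^4,\qquad s=\Lambda^{4k+1}.
$$
These parameters satisfy
$$
\Lambda^2\le R,\qquad R^{k/2}s\le d,\qquad s^2m^{-1/3}=o(1). \tag{5.1}
$$
The first and third statements follow from $Q\ge m\ge X^{200k}$. For $k=3$ the second reads $Q^{1/2}X^{58}\le m$, which holds because $Q^{1/2}\le m^{3/4}$ and $m^{1/4}\ge X^{150}$. For $k\ge4$ we have $R\le X^{3L+7}$, so $R^{k/2}s\le X^{2kL}\le d$.

**Theorem V.2.** *For large $X$, every $X$-admissible dimension $d$ has $k$ MUBs with the following properties.*
1. *They are $(\Lambda,R,\eta)$-separated, with $\eta\ln d=o(1)$.*
2. *They are $(ks,\Gamma)$-flat, with $\Gamma=3(5k)^{L'}$.*
3. *If $k=3$, every test monomial has average of modulus at most $m^{-1/3}$.*

*Proof.* Start with any $k$ MUBs of $\mathbb C^{n_0}$. They are $(X^3,X^6,0)$-separated, since a subset of density at most $X^{-3}$ is empty.

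Make short extensions by $q_1,\dots,q_L$, then a long extension by $Q$, then short extensions by the remaining primes. At every step choose slopes that satisfy (3.1). At the long step also require the conclusion of Lemma IV.1, and at later steps that of Lemma IV.2.

Apply Lemma III.3 with $Y=X^{1/(2L+2L'+2)}$. After $L$ steps the first two separation parameters are $X^3Y^L$ and its square, so part 2) applies to the long step. At the end the parameters are at most $X^4$ and $QX^4$, and $\eta=O(Y^{-1/4}\ln^4X)$. Since $\ln d=O(\ln X)$, this proves 1).

Part 3) is Lemma IV.1. Expanding a fourth power and using (5.1) shows that the bases are $(ks,3)$-flat after the long step. Lemma IV.2 then gives 2). ∎

## VI. Entropy of Sparse Sums

This section shows, for $k=3$, that a sparse superposition loses in another basis at most half the entropy of its coefficients, up to $o(1)$.

Let $h$ be the binary entropy function, and put
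$$
\varphi(w)=|w|^2\ln|w|^2,\qquad D(\varepsilon)=2\varepsilon+\ln(1-\varepsilon).
$$
For $0\le\varepsilon\le1/2$,
$$
\frac1{2\pi}\int_0^{2\pi}\varphi\big(\sqrt{1-\varepsilon}+\sqrt\varepsilon\,e^{\mathrm i\theta}\big)\,d\theta=D(\varepsilon). \tag{6.1}
$$
Indeed, the squared modulus is $1+2\sqrt{\varepsilon(1-\varepsilon)}\cos\theta$. The Fourier series of its logarithm begins with $\ln(1-\varepsilon)+2\sqrt{\varepsilon/(1-\varepsilon)}\cos\theta$, and the higher terms contribute nothing.

For $a,g\in\mathbb C$ we also have
$$
\varphi(a+g)\le\varphi(a)+2(1+\ln|a|^2)\operatorname{Re}(\bar ag)+|g|^2\int_0^12(1-t)\big(3+\ln|a+tg|^2\big)\,dt, \tag{6.2}
$$
where the middle term is $0$ if $a=0$. This is Taylor's formula for $n\ln n$ with $n(t)=|a+tg|^2$, using $n''=2|g|^2$ and $(n')^2\le4|g|^2n$. A zero of $n$ causes only an integrable singularity.

### A. An elementary inequality

For a probability vector $p_1\ge p_2\ge\cdots$, let $H(p)$ be its entropy, $P=\sum p_j^2$ and $\tau=1-p_1-p_2$.

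**Lemma VI.1.** *If $\tau\ge0.09$, then $H(p)\ge2\ln(2-P)+0.01$.*

*Proof.* Put $\nu(x)=-\ln(2.5x)+1.25x$ and $\Phi(x)=x\nu(x)$. Bounding $2\ln(2-P)$ by its tangent at $P=0.4$ gives
$$
H(p)-2\ln(2-P)\ge\sum_j\Phi(p_j)-0.5-\ln1.024>\sum_j\Phi(p_j)-0.524 .
$$
It suffices to prove $\sum\Phi(p_j)\ge0.534$.

Since $\Phi'(x)=2.5x-1-\ln(2.5x)$, the function $\Phi$ is increasing, concave on $[0,0.4]$ and convex on $[0.4,1]$. The function $\nu$ decreases on $(0,0.8]$ and increases on $[0.8,1]$, with $\nu(1)<\nu(1/3)$. We use the values
$$
\Phi(0.09)=0.14437\ldots,\qquad\Phi(0.25)=0.19562\ldots,\qquad\Phi(0.8)=0.24548\ldots
$$
Let $\mu=\Phi'(0.8)=1-\ln2$. The chord of $\Phi$ over $[0.09,0.25]$ has slope greater than $0.32>\mu$. Therefore
$$
\begin{aligned}
\Phi(x)&\ge\Phi(0.09)+\mu(x-0.09)&&\text{on }[0.09,0.25],\\
\Phi(x)&\ge\Phi(0.8)+\mu(x-0.8)&&\text{on }[0.4,1].
\end{aligned} \tag{6.3}
$$

*1) Suppose $p_2\ge0.09$.* For $j\ge3$ we have $p_j\le\min(\tau,1/3)$, so $\nu(p_j)\ge\nu(\tau)$. Thus $\sum\Phi(p_j)\ge\Phi(p_1)+\Phi(p_2)+\Phi(\tau)$. The three arguments are at least $0.09$ and sum to $1$.

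If two of them are at least $0.25$, the sum is at least $2\Phi(0.25)+\Phi(0.09)>0.535$. Otherwise two lie in $[0.09,0.25]$ and the third in $[0.5,1]$. Then (6.3) bounds the sum below by $\Phi(0.8)+2\Phi(0.09)>0.534$.

*2) Suppose $p_2<0.09$.* Then $\sum_{j\ge2}\Phi(p_j)\ge(1-p_1)\nu(p_2)$ and $1-p_1\ge p_2+0.09$. The derivative of $(x+0.09)\nu(x)$ is
$$-\ln(2.5x)-0.09/x+2.5x-0.8875.$$
It increases on $(0,0.09]$ and is negative at $0.09$, so $(x+0.09)\nu(x)$ decreases there. Since also $\nu(0.09)>1.6$,
$$
\sum_{j\ge2}\Phi(p_j)\ge\max\{2\Phi(0.09),\ 1.6(1-p_1)\}.
$$
If $p_1\ge0.8$, the total is at least $\Phi(0.8)+2\Phi(0.09)>0.534$. If $0.4\le p_1\le0.8$, it is at least $\Phi(0.8)+0.32$ by (6.3). If $p_1\le0.4$, it is at least $0.96$. ∎

### B. The entropy loss

**Proposition VI.2.** *Take the bases of Theorem V.2 with $k=3$. Let $f=\sum_jc_jz_j$ be a sum over at most $3s$ distinct vectors outside $B_i$. Suppose the numbers $p_j=|c_j|^2$ are nonincreasing and sum to $1$. Then $\operatorname{Av}|f|^2=1+o(1)$ and*
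$$
2\operatorname{Av}\varphi(f)\le H(p)-\frac{1-p_1}{100}+o(1).
$$

*Proof.* In an expansion of degree at most four, the test monomials contribute $O(s^2m^{-1/3})=o(1)$. So $\operatorname{Av}|f|^2=1+o(1)$ and $\operatorname{Av}|f|^4=2-P+o(1)$. Jensen's inequality with weight $|f|^2$ gives
$$
\operatorname{Av}\varphi(f)\le\ln(2-P)+o(1). \tag{6.4}
$$
We consider three cases.

*1) $\tau\ge0.09$.* Combine (6.4) with Lemma VI.1.

*2) $\tau<0.09$ and $p_2\le0.04$.* Here $p_1\ge0.87$, so
$$H(p)\ge(1-p_1)(\ln25+p_1)\ge4.08(1-p_1).$$
Also $2\ln(2-P)\le2(1-p_1^2)\le4(1-p_1)$. Again (6.4) suffices.

*3) $\tau<0.09$ and $p_2>0.04$.* Write $f=a+g$ with $a=c_1z_1+c_2z_2$, and put $\varepsilon=p_2/(1-\tau)\in[0.04,0.5]$.

Every fixed nonzero power of $z_1\bar z_2$ has average $o(1)$. Approximating $x\ln x$ uniformly on $[0,2]$ by polynomials and using (6.1), we obtain
$$
\operatorname{Av}\varphi(a)=(1-\tau)\big(D(\varepsilon)+\ln(1-\tau)\big)+o(1).
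$$

Next consider the linear term of (6.2). The continuous odd function $x(1+\ln x^2)$ is a uniform limit of odd polynomials on $[-\sqrt2,\sqrt2]$. Thus $\bar a(1+\ln|a|^2)$ is uniformly approximated by expressions $\bar a\,\Pi(|a|^2)$ with $\Pi$ a polynomial. For fixed $\Pi$ and large $X$, every monomial in $\bar a\,\Pi(|a|^2)g$ is a test monomial in $z_1,z_2$ and one $z_j$ with $j\ge3$. Since $\operatorname{Av}|g|$ is bounded, the linear term has average $o(1)$.

For the last term of (6.2), use $\ln x\le x-1$ and expand:
$$
\operatorname{Av}|g|^2\big(3+\ln|a+tg|^2\big)\le\operatorname{Av}|g|^2\big(2+|a+tg|^2\big)\le2\tau+\tau(1-\tau)+2t^2\tau^2+o(1).
$$
After integration this contributes at most $3\tau-\frac23\tau^2+o(1)$. For $\tau\le1/3$ we have $(1-\tau)\ln(1-\tau)\le-\tau+\frac23\tau^2$. Hence
$$\operatorname{Av}\varphi(f)\le(1-\tau)D(\varepsilon)+2\tau+o(1).$$
Since $H(p)\ge h(\tau)+(1-\tau)h(\varepsilon)$,
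$$
H(p)-2\operatorname{Av}\varphi(f)\ge h(\tau)-4\tau+(1-\tau)\big(h(\varepsilon)-2D(\varepsilon)\big)-o(1).
$$
The function $h-2D$ has second derivative $(3\varepsilon-1)/(\varepsilon(1-\varepsilon)^2)$, and its first derivative vanishes at $1/2$. So it is concave on $[0,1/3]$ and decreasing on $[1/3,1/2]$. Its minimum on $[0.04,0.5]$ is at an endpoint, where its values are $0.0895\ldots$ and $3\ln2-2=0.0794\ldots$

Finally, $h(\tau)-4\tau+0.079(1-\tau)$ is concave and exceeds $0.014$ at $\tau=0$ and at $\tau=0.09$. This completes the third case. ∎

## VII. Proofs of Main Results

We first pass from arbitrary vectors to sparse sums, and then prove the three theorems.

### A. Reduction to sparse sums

Entropy sums were bounded through norms of submatrices in [22] and [7]. We need a version whose additive error tends to zero.

Take the bases of Theorem V.2 and a unit vector $\psi$. Let $J$ be the set of vectors $\alpha$ in the union of the bases with $p_\alpha>1/s$, so that $|J|\le ks$. Put
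$$
W=\sum_{\alpha\in J}p_\alpha,\qquad H_J=-\sum_{\alpha\in J}p_\alpha\ln p_\alpha,\qquad v=\psi-\sum_{\alpha\in J}\langle\alpha,\psi\rangle\alpha,\qquad\rho=\|v\|^2.
$$
On $B_i$ define $f_i=\sum_{\alpha\in J\setminus B_i}\langle\alpha,\psi\rangle z_\alpha$.

**Proposition VII.1.** *We have $W=1-\rho+O(\eta)$ and*
$$
F(\psi)\ge(k-1)\ln d+H_J-\sum_i\operatorname{Av}\varphi(f_i)+\rho\ln\Lambda-o(1).
$$

*Proof.* Write $\ell=\ln\Lambda$, $\beta=\ln R$ and $\lambda_*=\ln(d/s)$. By (5.1), $\ell\le\beta/2$ and $k\beta/2\le\lambda_*$. The set
$$E_i(\lambda)=\{e\in B_i:\ln(dp_e)>\lambda\}$$
has density at most $\exp(-\lambda)$. Let $M_i(\lambda)$ be the sum of $p_e$ over this set. Put $M=\sum_iM_i$ and $U=1-M$. The function $U$ is nondecreasing.

*1) Consequences of separation.* Suppose $\lambda_1,\dots,\lambda_k\ge\ell$ and $\lambda_i+\lambda_j\ge\beta$ for $i\ne j$. The projections $P_i=P_{E_i(\lambda_i)}$ satisfy $\|P_iP_j\|\le\eta$. The operator $\sum P_i$ has the same norm as the block matrix $(P_iP_j)$. Hence
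$$
\sum_iM_i(\lambda_i)\le1+k\eta. \tag{7.1}
$$
Taking every $\lambda_i=\lambda_*$, we have $v=\psi-\sum P_i\psi$, and so $\rho=1-W+O(\eta)$.

By (7.1), $U\ge-k\eta$ on $[\beta/2,\infty)$. For $\ell\le\lambda\le\beta/2$, apply (7.1) with one parameter equal to $\lambda$ and the others equal to $\beta-\lambda$. Summing over the $k$ choices gives
$$
U(\lambda)\ge-(k-1)U(\beta-\lambda)-k^2\eta .
$$
Since $\eta\ln d=o(1)$,
$$
\int_\ell^{\lambda_*}U\ \ge\ -(k-1)\int_{\beta/2}^{\beta}U+\int_{\beta/2}^{k\beta/2}U-o(1)\ \ge\ -o(1). \tag{7.2}
$$
The last step holds because $U$ is nondecreasing and $[\beta/2,k\beta/2]$ consists of $k-1$ intervals of length $\beta/2$.

*2) Splitting the entropy.* For $p>0$,
$$
\ln(dp)=\ln\min(dp,\Lambda)+\int_\ell^{\lambda_*}\mathbf 1\{\ln(dp)>\lambda\}\,d\lambda+\max(\ln(sp),0).
$$
Multiply by $p=p_e$, sum over all basis vectors, and use (7.2). This gives
$$
k\ln d-F(\psi)\le\sum_{e\notin J}p_e\ln\min(dp_e,\Lambda)+W\ell+(\lambda_*-\ell)+W\ln s-H_J+o(1).
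$$
Since $\ln s=(4k+1)\ell$, we obtain
$$
(k-1)\ln d-F(\psi)\le\sum_{e\notin J}p_e\ln\min(dp_e,\Lambda)-H_J-(4k+2)\ell\rho+o(1). \tag{7.3}
$$

*3) The small coefficients.* Let $\varphi_\Lambda(w)=|w|^2\ln\min(|w|^2,\Lambda)$. For $f,g\in\mathbb C$,
$$
\varphi_\Lambda(f+g)\le\varphi(f)+C|g|(1+|f|^2)+4\ell|g|^2. \tag{7.4}
$$
If $|g|\le|f|+1$, this follows from $\varphi_\Lambda\le\varphi$ and $|\nabla\varphi_\Lambda(w)|\le C(1+|w|^2)$. Otherwise the left side is at most $4\ell|g|^2$, and $\varphi(f)+|g|\ge0$.

Put $g_i(e)=\sqrt d\,\langle e,v\rangle$, so that $\operatorname{Av}|g_i|^2=\rho$. For $e\in B_i\setminus J$ we have $\sqrt d\,\langle e,\psi\rangle=f_i(e)+g_i(e)$. The right side of (7.4) is at least $-1$, so extending its average from $B_i\setminus J$ to $B_i$ costs at most $s/d=o(1)$. By Cauchy–Schwarz and flatness,
$$
\sum_{e\notin J}p_e\ln\min(dp_e,\Lambda)\le\sum_i\operatorname{Av}\varphi(f_i)+C\sqrt\rho+4k\ell\rho+o(1).
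$$
Insert this in (7.3) and use $C\sqrt\rho\le\ell\rho+C^2/(4\ell)=\ell\rho+o(1)$. ∎

### B. Proof of Theorem I.1

Take the bases of Theorem V.2 with $k=3$.

*1) The bound up to $o(1)$.* Over the set $J\setminus B_i$, let $W_i$ be the sum of the $p_\alpha$, let $\pi_i$ be their maximum, and let $H_i$ be the sum of $-p_\alpha\ln p_\alpha$. All three are $0$ if the set is empty. Then $\sum W_i=2W$ and $\sum H_i=2H_J$.

When $W_i>0$, Proposition VI.2 applied to $f_i/\sqrt{W_i}$ gives
$$
\operatorname{Av}\varphi(f_i)\le\tfrac12H_i+\tfrac32W_i\ln W_i-\frac{W_i-\pi_i}{200}+o(1).
$$
For $W_i\le1$ we have $W_i\ln W_i\le-W_i(1-W_i)$ and $W_i-\pi_i\ge W_i(W_i-p_*)$. Since always $W_i\le1+o(1)$,
$$
\operatorname{Av}\varphi(f_i)\le\tfrac12H_i-\frac{W_i(1-p_*)}{200}+o(1).
$$
This also holds when $W_i=0$. Sum over $i$ and apply Proposition VII.1. The term $\rho\ln\Lambda$ absorbs the difference between $W$ and $1$, and we obtain
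$$
F(\psi)\ge2\ln d+\frac{1-p_*(\psi)}{100}-o(1). \tag{7.5}
$$

*2) Removing the error.* We use a variant of Rothaus's lemma [23]. Let $\delta=1-p_*(\psi)>0$. Up to a phase and relabelling,
$$\psi=\sqrt{1-\delta}\,\alpha+\sqrt\delta\,\psi',$$
where $\alpha\in B_1$ and $\psi'$ is a unit vector orthogonal to $\alpha$. Then $H(B_1,\psi)=h(\delta)+\delta H(B_1,\psi')$.

For $i=2,3$, put $a=\sqrt{1-\delta}$ and $g(e)=\sqrt{\delta d}\,\langle e,\psi'\rangle\,\overline{z_\alpha(e)}$ on $B_i$. Then
$$
\operatorname{Av}g=0,\qquad\operatorname{Av}|g|^2=\delta,\qquad\ln d-H(B_i,\psi)=\operatorname{Av}\varphi(a+g).
$$
For $0\le t\le1$ we have $\operatorname{Av}|a+tg|^2\le1$. So Jensen's inequality with weight $|g|^2/\delta$ gives
$$
\operatorname{Av}|g|^2\ln|a+tg|^2\le\operatorname{Av}|g|^2\ln(|g|^2/\delta)=\delta\big(\ln d-H(B_i,\psi')\big).
$$
By (6.2) and $\varphi(a)\le0$,
$$\ln d-H(B_i,\psi)\le3\delta+\delta\big(\ln d-H(B_i,\psi')\big).$$
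Combining the three bases, we get
$$
F(\psi)-2\ln d\ge h(\delta)-6\delta+\delta\big(F(\psi')-2\ln d\big). \tag{7.6}
$$
Note that $h(\delta)-6\delta\ge\delta$ for $\delta\le\exp(-7)$.

Now let $\psi$ minimize $F$. Then $F(\psi)\le2\ln d$, so (7.5) forces $\delta\le\exp(-7)$ when $X$ is large. If $\delta>0$, then (7.6) and $F(\psi')\ge F(\psi)$ give
$$(1-\delta)\big(F(\psi)-2\ln d\big)\ge\delta>0,$$
a contradiction. Thus $\psi$ is a basis vector up to a phase, and $\min F=2\ln d$.

For an arbitrary $\psi$, the stated inequality now follows from (7.6) if $\delta\le\exp(-7)$, and from (7.5) otherwise.

*3) Counting dimensions.* Every dimension $n_0\ge2$ has three MUBs [24]. For large $N$ put $X=N^{0.41/601}$. Choose an integer $n_0$ and primes $q_1,\dots,q_{600}$ in $[X,X^{1.1}]$. Their product satisfies $N^{0.41}\le m\le N^{0.451}$. For every prime $Q\in(N/(2m),N/m]$, the dimension $d=mQ\le N$ is then $X$-admissible.

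By the prime number theorem and Mertens' theorem, the number of tuples $(n_0,q_1,\dots,q_{600},Q)$ is at least a constant multiple of
$$
\frac N{\ln N}\Big(\sum_{X\le n\le X^{1.1}}\frac1n\Big)\Big(\sum_{\substack{X\le q\le X^{1.1}\\ q\text{ prime}}}\frac1q\Big)^{600}\ge cN,\qquad c>0 .
$$
An integer $d\le N$ has at most $601/0.41$ prime factors of size at least $X$, so it arises from a bounded number of tuples. Hence these dimensions have positive lower density. ∎

### C. Proof of Theorem I.2

Let $B_1,\dots,B_k$ be any orthonormal bases. Choose distinct $\alpha,\alpha'\in B_1$, and put $\psi_\theta=(\alpha+e^{\mathrm i\theta}\alpha')/\sqrt2$.

Fix $i\ge2$. For $e\in B_i$, write the numbers $|\langle e,\alpha\rangle|^2$ and $|\langle e,\alpha'\rangle|^2$, in some order, as $2w_e\varepsilon_e$ and $2w_e(1-\varepsilon_e)$ with $\varepsilon_e\le1/2$. Then $w$ is a probability vector. A direct calculation and (6.1) give
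$$
\begin{aligned}
\tfrac12\big(H(B_i,\alpha)+H(B_i,\alpha')\big)&=H(w)-\sum_ew_e\big(\ln2-h(\varepsilon_e)\big),\\
\frac1{2\pi}\int_0^{2\pi}H(B_i,\psi_\theta)\,d\theta&=H(w)-\sum_ew_eD(\varepsilon_e).
\end{aligned}
$$
On $(0,1/2]$, the function $D+\ln2-h$ has second derivative $(1-2\varepsilon)/(\varepsilon(1-\varepsilon)^2)\ge0$. Its first derivative vanishes at $1/2$, so its minimum is $D(1/2)=1-\ln2$. The two displayed quantities therefore sum to at most $2\ln d-(1-\ln2)$.

For $i=1$ the corresponding quantities are $0$ and $\ln2$. Summing over $i$ gives
$$
2\min F\le\ln2+(k-1)\big(2\ln d-1+\ln2\big).
$$
This is the first inequality of the theorem. The second holds because $k-1-k\ln2$ increases with $k$ and $3-4\ln2>0.22$. ∎

### D. Proof of Theorem I.3

By Bertrand's postulate, $X$-admissible dimensions with $n_0$ prime exist for all large $X$. Take the bases of Theorem V.2. We have $H_J\ge0$, and flatness gives
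$$\operatorname{Av}\varphi(f_i)\le\operatorname{Av}|f_i|^4\le\Gamma+o(1).$$
Proposition VII.1 proves the theorem with $C_k=k\Gamma+1$. ∎

## VIII. Examples

The first two examples show why simpler block constructions fail. The third illustrates Theorem I.1.

**Example VIII.1.** In the net bases of [14] and [15], the blocks are lines in a plane with $d=q^2$ points. A vector supported on one point has $q$ coefficients of equal modulus in every basis. So $\min F=\frac k2\ln d$, whichever Hadamard matrices are used [8]. This is why we replace lines by the blocks in (2.2).

**Example VIII.2.** The three Pauli bases of $\mathbb C^2$ are maximally strong, but their tensor squares are not. The vector $(1,0,0,1)/\sqrt2$ has entropy $\ln2$ in each of them, so $F=3\ln2<2\ln4$. Here all blocks of a basis carry the same second factor. The distinct slopes of a long extension exclude this situation.

**Example VIII.3.** Let $p$ be a large prime and let $Q$ be a prime between $6p^{601}$ and $12p^{601}$. Then $d=p^{601}Q$ is $p$-admissible for $k=3$, so $\mathcal H(d,3)=2\ln d$. For distinct $\alpha,\alpha'\in B_1$, Lemma IV.1 and (6.1) give
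$$
F\big((\alpha+\alpha')/\sqrt2\big)=2\ln d+3\ln2-2+o(1).
$$
So the small margin found in Section I-C does occur for our bases.

## IX. Conclusion

We have determined the numbers of bases for which maximally strong entropic uncertainty relations exist in large dimensions. Three bases attain $2\ln d$ exactly for a positive proportion of all $d$. Four or more bases always lose a positive constant, and for suitable MUBs the loss stays bounded as $d$ grows.

Three questions remain open: whether $\mathcal H(d,3)=2\ln d$ for every large $d$, whether the slopes can be chosen explicitly, and what the exact loss is for $k\ge4$.

## References

[1] S. Wehner and A. Winter, "Entropic uncertainty relations—a survey," *New J. Phys.*, vol. 12, 025009, 2010.

[2] P. J. Coles, M. Berta, M. Tomamichel, and S. Wehner, "Entropic uncertainty relations and their applications," *Rev. Mod. Phys.*, vol. 89, 015002, 2017.

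[3] H. Maassen and J. B. M. Uffink, "Generalized entropic uncertainty relations," *Phys. Rev. Lett.*, vol. 60, 1988.

[4] D. Leung, S. Wehner, and A. Winter, "Entropic uncertainty relations for more than two observables," problem note, BIRS workshop 07w5119, 2007.

[5] P. Hayden, D. Leung, P. W. Shor, and A. Winter, "Randomizing quantum states: constructions and applications," *Commun. Math. Phys.*, vol. 250, 2004.

[6] O. Fawzi, P. Hayden, and P. Sen, "From low-distortion norm embeddings to explicit uncertainty relations and efficient information locking," *J. ACM*, vol. 60, 2013.

[7] R. Adamczak, R. Latała, Z. Puchała, and K. Życzkowski, "Asymptotic entropic uncertainty relations," *J. Math. Phys.*, vol. 57, 2016.

[8] M. A. Ballester and S. Wehner, "Entropic uncertainty relations and locking: tight bounds for mutually unbiased bases," *Phys. Rev. A*, vol. 75, 022319, 2007.

[9] A. Ambainis, "Limits on entropic uncertainty relations for 3 and more MUBs," arXiv:0909.3720.

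[10] J. Sánchez, "Entropic uncertainty and certainty relations for complementary observables," *Phys. Lett. A*, vol. 173, 1993.

[11] A. Riccardi, C. Macchiavello, and L. Maccone, "Tight entropic uncertainty relations for systems with dimension three to five," arXiv:1701.04304.

[12] L. Serino, G. Chesi, B. Brecht, L. Maccone, C. Macchiavello, and C. Silberhorn, "Complementarity-based complementarity: the choice of mutually unbiased observables shapes quantum uncertainty relations," arXiv:2406.11395.

[13] S. Scacchetti, "Entropic uncertainty for three, four and five bases of the Brierley–Weigert–Bengtsson family in dimension four," arXiv:2612.00039.

[14] Y. Shen, C. Yu, Y. Shen, and S. Li, "An open problem on sparse representations in unions of bases," arXiv:2109.07782.

[15] P. Wocjan and T. Beth, "New construction of mutually unbiased bases in square dimensions," *Quantum Inf. Comput.*, vol. 5, 2005.

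[16] W. K. Wootters and B. D. Fields, "Optimal state-determination by mutually unbiased measurements," *Ann. Phys.*, vol. 191, 1989.

[17] P. Diţă, "Some results on the parametrization of complex Hadamard matrices," *J. Phys. A*, vol. 37, 2004.

[18] D. McNulty, B. Pammer, and S. Weigert, "Mutually unbiased product bases for multiple qudits," *J. Math. Phys.*, vol. 57, 2016.

[19] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, vol. 58, 1963.

[20] S. Foucart and H. Rauhut, *A Mathematical Introduction to Compressive Sensing*. Birkhäuser, 2013.

[21] M. Rudelson and R. Vershynin, "On sparse reconstruction from Fourier and Gaussian measurements," *Comm. Pure Appl. Math.*, vol. 61, 2008.

[22] Ł. Rudnicki, Z. Puchała, and K. Życzkowski, "Strong majorization entropic uncertainty relations," *Phys. Rev. A*, vol. 89, 052115, 2014.

[23] O. S. Rothaus, "Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities," *J. Funct. Anal.*, vol. 64, 1985.

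[24] A. Klappenecker and M. Rötteler, "Constructions of mutually unbiased bases," in *Finite Fields and Applications*. Springer, 2004.
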